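\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathrm{B}}
\allowdisplaybreaks

\title{On the geodesic Riesz energy of real, complex and other projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly when the invariant measure on a projective space minimizes the Riesz $s$-energy of the geodesic distance, solving a problem of Bilyk, Matzke and Nathe. Over the reals, complex numbers, quaternions and octonions alike, it does so if and only if $s+1$ is at least half the dimension of the cut locus, and it is then the only minimizer. The phase transition is shown to be of infinite order. The proof expands the exponential kernel in a series whose coefficients are magnitudes of spheres, and integrates over the scale.
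\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On a compact homogeneous metric space, the invariant probability measure $\sigma$ has constant potential for every kernel that is a function of the distance. Willerton~\cite{Willerton} used this fact, for the exponential kernel, to calculate the magnitudes of spheres. It also makes $\sigma$ a critical point of the energy of any such kernel. Whether that critical point is a minimum is a harder question, and we answer it for the Riesz kernels on projective spaces.

Let $X=\FP^d$, where $\mathbb{F}$ is $\R$, $\mathbb{C}$ or $\mathbb{H}$ and $d\ge2$, or where $\mathbb{F}=\mathbb{O}$ and $d=2$. Write $q=\dim_\R\mathbb{F}$, so that $X$ has real dimension $n=qd$, and write $\rho$ for the geodesic distance. The \emph{geodesic Riesz $s$-energy} of a Borel probability measure $\mu$ is
\[
 I_s(\mu):=\int_X\int_X K_s\bigl(\rho(x,y)\bigr)\,\dd\mu(x)\,\dd\mu(y),
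 \qquad
 K_s(r):=\begin{cases} r^{-s}/s& s\ne0,\\ -\log r& s=0.\end{cases}
\]
We always take $s<n$, since otherwise every measure has infinite energy. For negative $s$, minimizing $I_s$ means maximizing the mean of a power of the distance. The case $s=-1$ on $\RP^d$ is the continuous form of Fejes T\'oth's problem~\cite{FejesToth} on sums of acute angles between lines.

On a sphere, $\sigma$ is a minimizer exactly when $s\ge-1$, whatever the dimension~\cite{BilykDai}. On a projective space with the chordal distance, the threshold is $-2$ (see~\cite{ADGMS} and~\cite{BMN}). The geodesic distance on $X$ behaves differently. Gangolli~\cite{Gangolli} showed that $\sigma$ is not a minimizer at $s=-1$. Bilyk, Matzke and Nathe~\cite[Theorem~1.3]{BMN} proved that it is the unique minimizer for $s\ge q(d-1)-1$, which is the widest range that we know of in the literature. They conjectured that on $\RP^d$ there is a single transition value~\cite[Remark~1.1]{BMN}, and they posed the determination of the transition value for $\FP^d$ as an open problem.

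The answer is
\[
 s_X:=\tfrac12\,q(d-1)-1.
\]
We prove that \emph{$\sigma$ is the unique minimizer of $I_s$ if $s_X\le s<n$, and is not a minimizer if $s<s_X$}. Case by case, the comparison with the earlier result is as follows.
\[
\begin{array}{l|cccc}
 &\RP^d&\CP^d&\HP^d&\OP^2\\ \hline
 \text{sufficient, by~\cite{BMN}}& s\ge d-2& s\ge 2d-3& s\ge 4d-5& s\ge7\\[0.2em]
 \text{necessary and sufficient}& s\ge\frac{d-3}{2}& s\ge d-2& s\ge 2d-3& s\ge3
\end{array}
\]
We also estimate how much is gained by moving away from $\sigma$ below the threshold. There are constants $0<c<C$ such that, for $s$ slightly less than $s_X$,
\[
 e^{-C/(s_X-s)}\le I_s(\sigma)-\min_\mu I_s(\mu)\le e^{-c/(s_X-s)}.
\]

Three comments are in order. First, $q(d-1)$ is the dimension of the cut locus $\FP^{d-1}$ of a point. On a sphere the cut locus is a point, and the same formula returns the known value $-1$. The threshold marks the exponent at which the singularity of the kernel on the diagonal and its singularity on the cut locus contribute to the eigenvalues at the same order. The role of the cut locus for the exponential kernel is discussed by Gimperlein, Goffeng and Louca~\cite[Section~3]{GGL}, and the instability of the invariant measure on flat tori is studied by Zhou~\cite{Zhou}.

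Second, numerical experiments of Grabner, reported in~\cite[Remark~1.1]{BMN}, suggested thresholds of at most $-0.59$ for $\RP^2$ and at most $-0.125$ for $\RP^3$. The true values are $-1/2$ and $0$. We will see that the first unstable mode has degree exponentially large in $1/(s_X-s)$, so a computation can easily miss it.

Third, the minimizer is still unique at $s=s_X$, in contrast to what happens on spheres. We do not identify the minimizers for $s<s_X$, although we show that none has full support. In particular, we make no claim about Fejes T\'oth's problem itself.

\subsection*{Synopsis}

Section~1 recalls the standard facts about potentials and eigenvalues that we need, and calculates the eigenvalues of the kernels $\cos^{2N}\rho$ and $\sin^{2N}\rho$.

Section~2 expands $e^{-\lambda\rho}$ in these two families. Up to elementary factors, the $N$th coefficient is the magnitude of the $(2N-1)$-sphere of radius $\lambda$, as found in~\cite{Willerton}. Integrating over $\lambda$ gives an expansion of the Riesz kernel, and puts its $k$th eigenvalue in the form
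\[
 F_k-(-1)^kG_k\qquad\text{with } F_k,G_k>0.
\]

Section~3 uses the recursion between magnitudes of spheres to show that $F_k$ has order $k^{s-n}$ and $G_k$ has order $k^{s_X-n}$. It follows that $\sigma$ is not a minimizer when $s<s_X$.

Section~4 contains the main estimate. Asymptotics cannot prove that $\sigma$ is a minimizer, because one negative eigenvalue of any degree would prevent it. We show that $F_k>G_k$ for all $k\ge2$ whenever $s\ge s_X$, in all dimensions at once, and deduce the main theorem.

Section~5 proves the bounds on the energy just below the threshold, and ends with an independent check on $\RP^3$.

\section{Energy on homogeneous spaces}

This section collects the background, all of which is classical. Rescaling the distance multiplies $K_s$ by a positive constant or adds a constant to it, so we may normalize $X$ to have diameter $\pi/2$. We set $K_s(0)=+\infty$ for $s\ge0$. The kernel is then lower semicontinuous and bounded below, so minimizers exist.

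\subsection{Potentials and the invariant measure}

The \emph{potential} of a probability measure $\mu$ is
\[
 U^\mu(x):=\int_X K_s\bigl(\rho(x,y)\bigr)\,\dd\mu(y).
\]
As in Speyer's theorem~\cite[Theorem~1]{Willerton}, homogeneity shows that $U^\sigma$ is constant. Its value is $I_s(\sigma)$, which is finite as $s<n$. The exchange of integrals which shows in~\cite{Willerton} that any two weight measures have the same mass has the following counterpart.

\begin{lemma}\label{Lem:FullSupport}
If some minimizer of $I_s$ has full support, then $\sigma$ is a minimizer.
\end{lemma}

\begin{proof}
Let $\mu$ be such a minimizer. Comparing it with $(1+\epsilon f)\mu$, where $f$ is bounded and has $\mu$-mean zero, shows that $U^\mu=I_s(\mu)$ holds $\mu$-almost everywhere. The set on which $U^\mu>I_s(\mu)$ is open, by lower semicontinuity, and is $\mu$-null, so it is empty. Hence
\[
 I_s(\sigma)=\int_XU^\sigma\,\dd\mu=\int_XU^\mu\,\dd\sigma\le I_s(\mu).\qedhere
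\]
\end{proof}

\subsection{Eigenvalues on projective spaces}

The facts recalled here can be found in~\cite{Gangolli}, \cite{ADGMS} and~\cite[Section~2]{BMN}. We write $\B$ for the beta function and $(x)_a:=\Gamma(x+a)/\Gamma(x)$, where $a$ need not be an integer. Put
\[
 \alpha:=\tfrac n2-1,\qquad \beta:=\tfrac q2-1.
\]
Then
\[
 \beta\ge-\tfrac12\qquad\text{and}\qquad s_X=\alpha-\beta-1\ge-\tfrac12 .
\]

Fix $x_0\in X$. Under $\sigma$, the function $t(x):=\sin^2\rho(x,x_0)$ has density $t^\alpha(1-t)^\beta/\B(\alpha+1,\beta+1)$ on $[0,1]$. The orthogonal polynomials for this density are the Jacobi polynomials $R_k$, given by Rodrigues' formula
\begin{equation}\label{Eq:Rodrigues}
 t^\alpha(1-t)^\beta R_k(t)=\frac1{(\alpha+1)_k}\,\frac{\dd^k}{\dd t^k}\bigl(t^{\alpha+k}(1-t)^{\beta+k}\bigr).
\end{equation}
Let $V_0,V_1,\dots$ be the eigenspaces of the Laplacian. Their sum is dense in $C(X)$, the space $V_0$ consists of the constants, and $\dim V_k=O(k^{n-1})$. A real orthonormal basis $(Y_{k,j})_j$ of $V_k$ satisfies the addition formula
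\[
 \sum_jY_{k,j}(x)Y_{k,j}(y)=\dim V_k\cdot R_k\bigl(\sin^2\rho(x,y)\bigr).
\]
In particular, the function $R_k\circ t$ lies in $V_k$, is bounded by $1$ in absolute value, and has squared norm $1/\dim V_k$. An integrable kernel $K(\rho(x,y))$ acts on $V_k$ as multiplication by the \emph{eigenvalue}
\[
 \widehat K(k):=\int_XK\bigl(\rho(x,x_0)\bigr)R_k\bigl(t(x)\bigr)\,\dd\sigma(x).
\]

We will pass between eigenvalues and energies in two ways. For $k\ge1$, the probability measure $\mu_k:=(1+R_k\circ t)\,\sigma$ satisfies
\begin{equation}\label{Eq:Test}
 I_s(\mu_k)=I_s(\sigma)+\frac{\widehat{K}_s(k)}{\dim V_k}.
\end{equation}
For a general probability measure $\mu$, put
\[
 M_k(\mu):=\sum_j\Bigl(\int_XY_{k,j}\,\dd\mu\Bigr)^2.
\]
Then $M_0(\mu)=1$, and $\mu=\sigma$ if and only if $M_k(\mu)=0$ for all $k\ge1$. If $K(r)$ is a polynomial in $\sin^2r$, the addition formula gives the finite sum
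\begin{equation}\label{Eq:Parseval}
 \int_X\int_XK\bigl(\rho(x,y)\bigr)\,\dd\mu(x)\,\dd\mu(y)=\sum_{k\ge0}\widehat K(k)M_k(\mu).
\end{equation}

\begin{lemma}\label{Lem:Powers}
Put $c_k:=1/\bigl((\alpha+1)_k\,\B(\alpha+1,\beta+1)\bigr)$. For $k\le N$, the $k$th eigenvalues of $\frac1{N!}\cos^{2N}\rho$ and $\frac1{N!}\sin^{2N}\rho$ are, respectively,
\[
 c_k\,\frac{\B(\alpha+k+1,\beta+N+1)}{(N-k)!}
 \qquad\text{and}\qquad
 (-1)^kc_k\,\frac{\B(\beta+k+1,\alpha+N+1)}{(N-k)!}.
\]
For $k>N$ both are zero.
\end{lemma}

\begin{proof}
The kernels are $(1-t)^N/N!$ and $t^N/N!$. Insert~\eqref{Eq:Rodrigues} and integrate by parts $k$ times. The boundary terms vanish because $\alpha,\beta>-1$.
\end{proof}

Sums of these eigenvalues will be estimated by comparison with the following one.

\begin{lemma}\label{Lem:Sum}
If $-k<a<\alpha+1$, then
\[
 \sum_{N\ge k}\frac{\Gamma(N+a)}{(N-k)!}\,\B(\alpha+k+1,\beta+N+1)=\Gamma(k+a)\,\B(\alpha+1-a,\beta+k+1).
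\]
The same statement holds with $\alpha$ and $\beta$ exchanged.
\end{lemma}

\begin{proof}
For $0<t<1$, the binomial series gives
\[
 \sum_{N\ge k}\frac{\Gamma(N+a)}{(N-k)!}(1-t)^{N-k}=\Gamma(k+a)\,t^{-k-a}.
\]
All terms are positive, so we may multiply by $t^{\alpha+k}(1-t)^{\beta+k}$ and integrate termwise.
\end{proof}

\section{Expanding kernels using the magnitudes of spheres}

Here we expand first the exponential kernel, and then the Riesz kernel, in the two families of Lemma~\ref{Lem:Powers}.

By~\cite[Theorem~7]{Willerton}, the round $(2N-1)$-sphere of radius $\lambda$ has magnitude
\[
 \bigl|S^{2N-1}_\lambda\bigr|=\frac{\pi\lambda}{1-e^{-\pi\lambda}}\prod_{j=1}^{N-1}\Bigl(1+\frac{\lambda^2}{4j^2}\Bigr).
\]
For $N\ge1$, define
\begin{equation}\label{Eq:L}
 L_N(\lambda):=e^{-\pi\lambda/2}\bigl|S^{2N-1}_\lambda\bigr|=\prod_{j\ge N}\Bigl(1+\frac{\lambda^2}{4j^2}\Bigr)^{-1},
\end{equation}
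where the second form comes from Euler's product for $\sinh$. Each $L_N$ decays exponentially, and $0<L_1\le L_2\le\dots\le1$. Willerton's recursion in the dimension reads
\begin{equation}\label{Eq:Recursion}
 L_{N+1}(\lambda)=\Bigl(1+\frac{\lambda^2}{4N^2}\Bigr)L_N(\lambda).
\end{equation}
We also need the constants
\[
 w_N:=\frac{\Gamma(N)^2}{2\sqrt\pi\,\Gamma(N+\frac12)}.
\]

\begin{thm}\label{Thm:Exponential}
For $\lambda>0$ and $0\le r\le\pi/2$,
\[
 e^{-\lambda r}-e^{-\pi\lambda/2}
 =\lambda\sum_{N\ge1}\frac{w_N}{N!}\,L_N(\lambda)\Bigl(\cos^{2N}r+e^{-\pi\lambda/2}\bigl(1-\sin^{2N}r\bigr)\Bigr).
\]
\end{thm}

\begin{proof}
We split the exponential into a part that is even about $r=\pi/2$ and a part that is even about $r=0$:
\begin{equation}\label{Eq:Split}
 \sinh(\pi\lambda/2)\,e^{-\lambda r}=\cosh\bigl(\lambda(\tfrac\pi2-r)\bigr)-e^{-\pi\lambda/2}\cosh(\lambda r).
\end{equation}
Each part can be expanded with the classical series
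\begin{equation}\label{Eq:Cosh}
 \cosh(\lambda r)=\sum_{N\ge0}p_N\sin^{2N}r,\qquad p_N:=\frac1{(2N)!}\prod_{j=0}^{N-1}(\lambda^2+4j^2).
\end{equation}
To verify this series, note that $(2N+2)(2N+1)p_{N+1}=(\lambda^2+4N^2)p_N$ and
\[
 (\sin^{2N}r)''=2N(2N-1)\sin^{2N-2}r-4N^2\sin^{2N}r.
\]
So the series converges for $|r|<\pi/2$ to the even solution of $f''=\lambda^2f$ with $f(0)=1$. By monotone convergence, \eqref{Eq:Cosh} also holds at $r=\pi/2$.

Now substitute~\eqref{Eq:Cosh} into~\eqref{Eq:Split}, and subtract the same identity evaluated at $r=\pi/2$. The terms with $N=0$ cancel. For $N\ge1$, the duplication formula $(2N)!=4^NN!\,\Gamma(N+\frac12)/\sqrt\pi$ gives
\[
 \frac{p_N}{\sinh(\pi\lambda/2)}=\frac{4^N\,\Gamma(N)^2}{2\pi\,(2N)!}\,\lambda L_N(\lambda)=\frac{w_N}{N!}\,\lambda L_N(\lambda).\qedhere
\]
\end{proof}

The Riesz kernel is obtained by integrating over the scale $\lambda$. For $s>-1$, put
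\[
 u_N:=\frac1{\Gamma(s+1)}\int_0^\infty\lambda^sL_N(\lambda)\,\dd\lambda,
 \qquad
 v_N:=\frac1{\Gamma(s+1)}\int_0^\infty\lambda^se^{-\pi\lambda/2}L_N(\lambda)\,\dd\lambda,
\]
and set $a_N:=w_Nu_N$ and $b_N:=w_Nv_N$.

\begin{thm}\label{Thm:Riesz}
Let $-1<s<n$. For $0\le r\le\pi/2$,
\begin{equation}\label{Eq:RieszSeries}
 K_s(r)=K_s(\tfrac\pi2)+\sum_{N\ge1}\frac{a_N}{N!}\cos^{2N}r+\sum_{N\ge1}\frac{b_N}{N!}\bigl(1-\sin^{2N}r\bigr).
\end{equation}
For $k\ge1$, the $k$th eigenvalue is $\widehat{K}_s(k)=F_k-(-1)^kG_k$, where
\begin{align*}
 F_k&:=c_k\sum_{N\ge k}\frac{a_N}{(N-k)!}\,\B(\alpha+k+1,\beta+N+1),\\
 G_k&:=c_k\sum_{N\ge k}\frac{b_N}{(N-k)!}\,\B(\beta+k+1,\alpha+N+1).
\end{align*}
\end{thm}

\begin{proof}
We have $-K_s'(r)=r^{-s-1}=\Gamma(s+1)^{-1}\int_0^\infty\lambda^se^{-\lambda r}\,\dd\lambda$. Integrating from $r$ to $\pi/2$ gives
\[
 K_s(r)-K_s(\tfrac\pi2)=\frac1{\Gamma(s+1)}\int_0^\infty\lambda^{s-1}\bigl(e^{-\lambda r}-e^{-\pi\lambda/2}\bigr)\,\dd\lambda,
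\]
where both sides are infinite if $r=0$ and $s\ge0$. Every term in Theorem~\ref{Thm:Exponential} is non-negative, so Tonelli's theorem gives~\eqref{Eq:RieszSeries}.

The series in~\eqref{Eq:RieszSeries} have non-negative terms and $\sigma$-integrable sums, and $|R_k|\le1$. The eigenvalues can therefore be calculated termwise, using Lemma~\ref{Lem:Powers}.
\end{proof}

The cosine series carries the singularity of the kernel on the diagonal, and the sine series carries the singularity on the cut locus. The eigenvalues of odd degree are always positive, so what remains is to compare $F_k$ with $G_k$ for even $k$.

\section{Asymptotics for the eigenvalues}

In this section we find the orders of $F_k$ and $G_k$, and deduce that $\sigma$ is not a minimizer below the threshold. We write
\[
 \gamma:=\tfrac12(s+1).
\]
The notation $f\asymp g$ means that $f/g$ lies between two positive constants. These may depend on $X$, but are independent of $N$ and $k$, and are uniform for $s$ in compact subsets of $(-1,n)$.

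The recursion~\eqref{Eq:Recursion} gives an explicit lower bound for the growth of $u_N$, which will be needed again in the next section.

\begin{lemma}\label{Lem:Growth}
For $s>-1$ and $N\ge1$,
\[
 u_{N+1}\ge\Bigl(1+\frac{\gamma}{N+1}\Bigr)u_N.
\]
\end{lemma}

\begin{proof}
From the product in~\eqref{Eq:L},
\[
 -\frac{L_N'(\lambda)}{L_N(\lambda)}=\sum_{j\ge N}\frac{2\lambda}{\lambda^2+4j^2}
 \le\sum_{j\ge N}\frac{2\lambda}{4j^2-1}=\frac{\lambda}{2N-1}.
\]
Integration by parts then gives
\[
 2\gamma\int_0^\infty\lambda^sL_N\,\dd\lambda=-\int_0^\infty\lambda^{s+1}L_N'\,\dd\lambda
 \le\frac1{2N-1}\int_0^\infty\lambda^{s+2}L_N\,\dd\lambda.
\]
Combining this with~\eqref{Eq:Recursion}, we get $u_{N+1}/u_N\ge1+\gamma(N-\frac12)/N^2$. The lemma follows because $(N-\frac12)(N+1)\ge N^2$.
\end{proof}

\begin{thm}\label{Thm:Orders}
For $-1<s<n$ and $k\ge1$,
\[
 F_k\asymp k^{s-n}\qquad\text{and}\qquad G_k\asymp k^{s_X-n}.
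\]
\end{thm}

\begin{proof}
We first show that $u_N\asymp N^\gamma$. The lower bound follows from Lemma~\ref{Lem:Growth}. For the upper bound, fix an integer $m>(n+1)/2$, so that $m>\gamma$. If $N\ge m$, then keeping only the factors with $j<2N$ in~\eqref{Eq:L} gives
\[
 L_N(\lambda)\le\Bigl(1+\frac{\lambda^2}{16N^2}\Bigr)^{-N}\le\Bigl(1+\frac{\lambda^2}{16Nm}\Bigr)^{-m}.
\]
The substitution $\lambda=\sqrt N\,x$ now shows that $u_N=O(N^\gamma)$. For $N<m$ we have $u_N\le u_m$.

Next, $0<v_1\le v_N\le(2/\pi)^{2\gamma}$, and $w_N\asymp\Gamma(N-\frac12)$ by Stirling's formula. Thus
\[
 a_N\asymp\Gamma(N+\tfrac s2)\qquad\text{and}\qquad b_N\asymp\Gamma(N-\tfrac12).
\]
Since $c_k\asymp1/\Gamma(k+\alpha+1)$, Lemma~\ref{Lem:Sum} gives
\begin{align*}
 F_k&\asymp c_k\,\Gamma(k+\tfrac s2)\,\B(\alpha+1-\tfrac s2,\beta+k+1)\asymp k^{s-2\alpha-2},\\
 G_k&\asymp c_k\,\Gamma(k-\tfrac12)\,\B(\beta+\tfrac32,\alpha+k+1)\asymp k^{-\alpha-\beta-3}.
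\end{align*}
These are the stated powers, as $n=2\alpha+2$ and $s_X=\alpha-\beta-1$.
\end{proof}

\begin{thm}\label{Thm:Below}
If $s<s_X$, then $\sigma$ does not minimize $I_s$, and no minimizer has full support.
\end{thm}

\begin{proof}
If $-1<s<s_X$, then $F_k/G_k\to0$ by Theorem~\ref{Thm:Orders}. So $\widehat{K}_s(k)<0$ for all large even $k$, and $I_s(\mu_k)<I_s(\sigma)$ by~\eqref{Eq:Test}.

Suppose now that $s\le-1$ and that $\sigma$ is a minimizer. Comparing it with $(1+\epsilon f)\sigma$ shows that
\[
 \int_X\int_X\rho(x,y)^{|s|}f(x)f(y)\,\dd\sigma(x)\,\dd\sigma(y)\le0
\]
for every bounded $f$ of mean zero. For a continuous kernel this is equivalent to being conditionally negative definite. By a theorem of Schoenberg, if a non-negative kernel is conditionally negative definite, then so is its $p$th power for $0<p<1$~\cite[Corollary~3.2.10]{BCR}. Hence $\rho^{3/4}$ is conditionally negative definite, and $\widehat{K}_{-3/4}(k)\ge0$ for all $k\ge1$. As $-1<-\frac34<s_X$, this contradicts the first paragraph.

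The statement about supports follows from Lemma~\ref{Lem:FullSupport}.
\end{proof}

\section{Calculation of the threshold}

This section proves that every eigenvalue of positive degree is positive when $s\ge s_X$. We repeat the comparison used in Theorem~\ref{Thm:Orders}, this time with explicit constants. Put
\[
 \Lambda:=\frac{(2/\pi)^{2\gamma}}{2\sqrt\pi},\qquad
 \theta:=\frac{2(1+2\gamma)\bigl(1+\frac15\gamma(2\gamma+3)\bigr)}{(1+\gamma)(2+\gamma)\bigl(1+\frac23\gamma\bigr)}.
\]
Multiplying out shows that, for every $\gamma>0$,
\[
 \theta=\frac{2+\frac{26}5\gamma+\frac{16}5\gamma^2+\frac85\gamma^3}{2+\frac{13}3\gamma+3\gamma^2+\frac23\gamma^3}>1.
\]
We will assume that $s\ge-\frac47$, or equivalently that $\gamma\ge\frac3{14}$. This range includes a neighbourhood of $s_X$ for every $X$.

\begin{lemma}\label{Lem:Explicit}
For $s\ge-\frac47$ and $N\ge2$,
\[
 b_N\le\Lambda\,\Gamma(N-\tfrac12)
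 \qquad\text{and}\qquad
 a_N\ge\theta\Lambda\,\frac{1+\frac23\gamma}{\Gamma(1+\gamma)}\,\Gamma(N+\tfrac s2).
\]
\end{lemma}

\begin{proof}
The first bound holds because $v_N\le(2/\pi)^{2\gamma}$ and, by log-convexity, $\Gamma(N)^2\le\Gamma(N-\frac12)\Gamma(N+\frac12)$.

For the second bound we reduce to $u_2$, which involves only the magnitude of the $3$-sphere. Iterating Lemma~\ref{Lem:Growth} gives
\begin{equation}\label{Eq:uN}
 u_N\ge\frac{2u_2}{\Gamma(3+\gamma)}\cdot\frac{\Gamma(N+1+\gamma)}{N!}.
\end{equation}
Consider the sequence
\[
 z_N:=\frac{2\sqrt\pi\,w_N\,\Gamma(N+1+\gamma)}{N!\,\Gamma(N-\frac12+\gamma)}.
\]
It tends to $1$ by Stirling's formula, and it satisfies
\[
 \frac{z_{N+1}}{z_N}=\frac{N^2(N+1+\gamma)}{(N+\frac12)(N+1)(N-\frac12+\gamma)}.
\]
For $N\ge2$, the denominator minus the numerator is
\[
 \bigl(\tfrac32\gamma-\tfrac14\bigr)N+\tfrac12\gamma-\tfrac14\ge\tfrac72\gamma-\tfrac34\ge0.
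\]
So $(z_N)_{N\ge2}$ is non-increasing, and hence $z_N\ge1$. Since $\gamma-\frac12=\frac s2$, multiplying~\eqref{Eq:uN} by $w_N$ gives
\begin{equation}\label{Eq:aN}
 a_N\ge\frac1{2\sqrt\pi}\cdot\frac{2u_2}{\Gamma(3+\gamma)}\,\Gamma(N+\tfrac s2).
\end{equation}

It remains to estimate $u_2$. Put $x=\pi\lambda/2$. Using $\coth x\ge1/x$ and $\pi^2<10$, we have
\[
 L_2(\lambda)=\Bigl(1+\frac{x^2}{\pi^2}\Bigr)\,x(1+\coth x)\,e^{-x}\ge\Bigl(1+\frac{x^2}{10}\Bigr)(1+x)\,e^{-x}.
\]
Therefore
\begin{align*}
 2u_2&\ge\frac{2\,(2/\pi)^{2\gamma}}{\Gamma(2\gamma)}\int_0^\infty x^{2\gamma-1}\Bigl(1+\frac{x^2}{10}\Bigr)(1+x)\,e^{-x}\,\dd x\\
 &=2\,(2/\pi)^{2\gamma}(1+2\gamma)\bigl(1+\tfrac15\gamma(2\gamma+3)\bigr)\\
 &=\theta\,(2/\pi)^{2\gamma}(1+\gamma)(2+\gamma)\bigl(1+\tfrac23\gamma\bigr).
\end{align*}
Substituting this into~\eqref{Eq:aN} completes the proof.
\end{proof}

\begin{thm}\label{Thm:Comparison}
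Let $k\ge2$. If $s_X\le s<n$, then
\[
 F_k\ge\theta\,G_k.
\]
If $-\frac47\le s<s_X$, then $F_k\ge\theta\,k^{-C_0(s_X-s)}G_k$, where $C_0>0$ depends only on $X$.
\end{thm}

\begin{proof}
We bound $F_k/G_k$ below by a quotient of gamma functions, and then use monotonicity to move each parameter to its least favourable value. By Lemmas~\ref{Lem:Explicit} and~\ref{Lem:Sum},
\begin{equation}\label{Eq:Ratio}
 \frac{F_k}{G_k}\ge\theta\,\frac{1+\frac23\gamma}{\Gamma(1+\gamma)}\,Q(\alpha),
\end{equation}
where, for $\xi>\frac s2-1$,
\[
 Q(\xi):=\frac{\Gamma(k+\frac s2)\,\B(\xi+1-\frac s2,\beta+k+1)}{\Gamma(k-\frac12)\,\B(\xi+k+1,\beta+\frac32)}.
\]

Let $\psi=\Gamma'/\Gamma$, and for $x,h>0$ put $D(x,h):=\psi(x+h)-\psi(x)$. As $\psi$ is increasing and concave, $D$ is positive, decreasing in $x$ and increasing in $h$. Thus
\begin{equation}\label{Eq:LogDerivative}
 \frac{Q'(\xi)}{Q(\xi)}=D\bigl(\xi+k+1,\beta+\tfrac32\bigr)-D\bigl(\xi+1-\tfrac s2,\beta+k+1\bigr)<0.
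\end{equation}

We next evaluate $Q$ at $\xi_0:=\beta+2\gamma$, noting that $\xi_0-\alpha=s-s_X$. Put $\eta:=\beta+\frac32\ge1$ and $\kappa:=k-\frac12\ge\frac32$. Then
\begin{align*}
 Q(\xi_0)&=\frac{\Gamma(\kappa+\gamma)\,\B(\eta+\gamma,\eta+\kappa)}{\Gamma(\kappa)\,\B(\eta+\kappa+2\gamma,\eta)}
 =\frac{(\eta)_\gamma\,(\kappa)_\gamma}{(\eta+\kappa)_\gamma}\cdot\frac{(2\eta+\kappa+\gamma)_\gamma}{(\eta+\kappa+\gamma)_\gamma}.
\end{align*}
The logarithmic derivative of $x\mapsto(x)_\gamma$ is $D(x,\gamma)$, which is positive and decreasing. Hence the second factor is at least $1$, and the first factor is increasing in both $\eta$ and $\kappa$. It follows that
\begin{equation}\label{Eq:Q0}
 Q(\xi_0)\ge\frac{(1)_\gamma\,(\frac32)_\gamma}{(\frac52)_\gamma}=\frac{\Gamma(1+\gamma)}{1+\frac23\gamma}.
\end{equation}
Together, \eqref{Eq:Ratio} and~\eqref{Eq:Q0} give
\[
 \frac{F_k}{G_k}\ge\theta\,\frac{Q(\alpha)}{Q(\xi_0)}.
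\]

If $s\ge s_X$, then $\alpha\le\xi_0$, and so $Q(\alpha)\ge Q(\xi_0)$ by~\eqref{Eq:LogDerivative}. This proves the first statement.

If $s<s_X$, then for $\xi_0\le\xi\le\alpha$ we have $\xi+1-\frac s2\ge\eta+\gamma\ge1$. So~\eqref{Eq:LogDerivative} gives
\[
 Q'(\xi)/Q(\xi)\ge-D(1,\beta+k+1)\ge-C_0\log k.
\]
Integrating over this interval, which has length $s_X-s$, proves the second statement.
\end{proof}

The kernel can be unbounded and the competing measures can be singular, so the passage from eigenvalues to energies needs an argument. The series~\eqref{Eq:RieszSeries} provides one. Let $G_k^J$ be the part of the sum defining $G_k$ in which $N\le J$. Thus $0\le G_k^J\le G_k$, and $G_k^J=0$ for $k>J$.

\begin{lemma}\label{Lem:Energy}
For $-1<s<n$, every integer $J\ge1$ and every probability measure $\mu$,
\[
 I_s(\mu)-I_s(\sigma)=\sum_{k\ge1}\bigl(F_k-(-1)^kG_k^J\bigr)M_k(\mu)+O(J^{-1/2}),
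\]
where both sides may be $+\infty$. The error is uniform in $\mu$, and for $s$ in compact subsets of $(-1,n)$.
\end{lemma}

\begin{proof}
Since $b_N/N!\asymp N^{-3/2}$, discarding the terms with $N>J$ from the second series in~\eqref{Eq:RieszSeries} changes the kernel uniformly by $O(J^{-1/2})$. What is left of that series is a polynomial in $\sin^2r$, to which~\eqref{Eq:Parseval} applies.

For the first series, integrate termwise and apply~\eqref{Eq:Parseval} to each term. By Lemma~\ref{Lem:Powers}, the resulting double sum over $N$ and $k$ has non-negative terms, so it may be summed over $N$ first. The contributions with $k=0$ are finite and do not depend on $\mu$, so they cancel when we subtract the same expression for $\sigma$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{Thm:Main}
Let $X=\FP^d$ with $d\ge2$, and let $s<n$. The invariant measure $\sigma$ minimizes $I_s$ if and only if
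\[
 s\ge s_X=\tfrac12\,q(d-1)-1.
\]
In that case it is the only minimizer, and there are constants $0<c<C$, depending on $X$ and $s$, such that every probability measure $\mu$ satisfies
\[
 c\sum_{k\ge1}k^{s-n}M_k(\mu)\le I_s(\mu)-I_s(\sigma)\le C\sum_{k\ge1}k^{s-n}M_k(\mu).
\]
\end{thm}

\begin{proof}
The case $s<s_X$ is Theorem~\ref{Thm:Below}, so let $s\ge s_X$. For all $k,J\ge1$ we have
\[
 (1-\theta^{-1})F_k\le F_k-(-1)^kG_k^J\le F_k+G_k.
\]
The lower bound is immediate for odd $k$, and follows from Theorem~\ref{Thm:Comparison} for even $k$. By Theorem~\ref{Thm:Orders}, both outer expressions have order $k^{s-n}$. Insert these bounds into Lemma~\ref{Lem:Energy} and let $J\to\infty$ to obtain the stated inequalities. If $\mu\ne\sigma$, then $M_k(\mu)>0$ for some $k\ge1$, and so $I_s(\mu)>I_s(\sigma)$.
\end{proof}

The sum in the theorem is comparable to the squared norm of $\mu-\sigma$ in the Sobolev space $H^{(s-n)/2}(X)$. So the minimum is non-degenerate in that norm, even at $s=s_X$.

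In the notation of~\cite[Remark~1.1]{BMN}, where the exponent is $-s$, the theorem proves that the conjectured transition value for the acute angle energy on $S^d$ exists and equals $\lambda_d=(3-d)/2$. Taking $s=0$ shows that $\sigma$ minimizes the logarithmic energy on $\RP^2$, $\RP^3$ and $\CP^2$, and on no other projective space with $d\ge2$.

There is also a consequence for finite configurations.

\begin{cor}
Let $s<n$, and for each $N\ge2$ choose an $N$-tuple of points of $X$ minimizing $\sum_{i\ne j}K_s(\rho(x_i,x_j))$. These configurations become uniformly distributed as $N\to\infty$ if and only if $s\ge s_X$.
\end{cor}

\begin{proof}
For a symmetric lower semicontinuous kernel with values in $(-\infty,\infty]$ on an infinite compact metric space, every weak-$*$ limit point of the normalized counting measures of minimizing configurations minimizes the continuous energy~\cite[Theorem~4.2.2]{BHS}. Now apply Theorem~\ref{Thm:Main}.
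\end{proof}

\section{The energy just below the threshold}

Finally we look at how $\sigma$ ceases to be a minimizer. As $s$ decreases through $s_X$, the negative eigenvalues enter from arbitrarily high degree, and the gain in energy is smaller than every power of $s_X-s$.

\begin{thm}\label{Thm:Gap}
There are constants $0<c<C$ and $\epsilon_0>0$, depending only on $X$, such that the following holds for $s=s_X-\epsilon$ with $0<\epsilon<\epsilon_0$. The least $k\ge1$ with $\widehat{K}_s(k)<0$ lies between $e^{c/\epsilon}$ and $e^{C/\epsilon}$, and
\[
 e^{-C/\epsilon}\le I_s(\sigma)-\min_\mu I_s(\mu)\le e^{-c/\epsilon}.
\]
\end{thm}

\begin{proof}
We restrict $s$ to the compact interval $[s_X-\frac1{14},s_X]$, on which $s\ge-\frac47$ and all of the earlier estimates are uniform. Let $\theta_0>1$ be the minimum of $\theta$ on this interval.

Let $J$ be the integer part of $\theta_0^{1/(C_0\epsilon)}$. By Theorem~\ref{Thm:Comparison}, $F_k\ge G_k$ for $2\le k\le J$, so no eigenvalue with $1\le k\le J$ is negative. Since $G_k^J=0$ for $k>J$, every term of the sum in Lemma~\ref{Lem:Energy} is non-negative. Hence
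\[
 I_s(\sigma)-\min_\mu I_s(\mu)=O(J^{-1/2}).
\]
For small $\epsilon$, this gives the two bounds involving $c$.

By Theorem~\ref{Thm:Orders}, there is a constant $A\ge1$ with $F_k\le Ak^{-\epsilon}G_k$ for all $k\ge1$. Let $k$ be the least even integer with $k\ge(2A)^{1/\epsilon}$. Then $k\le(4A)^{1/\epsilon}$ and $\widehat{K}_s(k)\le-\frac12G_k$. By~\eqref{Eq:Test},
\[
 I_s(\sigma)-I_s(\mu_k)\ge\frac{G_k}{2\dim V_k}\ge c'\,k^{s_X-2n+1}
\]
for some $c'>0$ depending only on $X$. This gives the two bounds involving $C$.
\end{proof}

As our thresholds differ from those suggested numerically, we end with a check on $\RP^3\cong\mathrm{SO}(3)$ that does not use Sections~2--4. On this space the distance $r$ from a point has density $\frac4\pi\sin^2r$, and
\[
 R_k(\sin^2r)=\frac{\sin\bigl((2k+1)r\bigr)}{(2k+1)\sin r}.
\]
Therefore
\[
 \widehat{K}_s(k)=\frac{2\,(T_k-T_{k+1})}{\pi(2k+1)},\qquad\text{where } T_k:=\int_0^{\pi/2}K_s(r)\cos(2kr)\,\dd r.
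\]
For $-1<s\le0$, put $A_s:=\int_0^\infty x^{-s-1}\sin x\,\dd x>0$. Integration by parts gives
\begin{align*}
 T_k&=(2k)^{s-1}\int_0^{\pi k}x^{-s-1}\sin x\,\dd x\\
 &=A_s(2k)^{s-1}-(-1)^k\frac{(2/\pi)^{s+1}}{4k^2}+O(k^{-4}),
\end{align*}
and so
\[
 2k^2\,(T_k-T_{k+1})=(1-s)A_s(2k)^{s}-(-1)^k(2/\pi)^{s+1}+O(k^{-1}).
\]
At $s=0$ the right-hand side is $\frac\pi2\pm\frac2\pi+O(k^{-1})$, which is positive for large $k$. For $-1<s<0$ the first term tends to zero, so the eigenvalues of large even degree are negative. This agrees with the value $s_X=0$.

\end{document}
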